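\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,bm,esint}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setenumerate{label={\rm(\alph{*})}}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\sobo}{\mathrm{W}}
\newcommand{\lebe}{\mathrm{L}}
\newcommand{\hold}{\mathrm{C}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}

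\begin{document}
\title{Potentials for $\mathcal{A}$--free fields on domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $\A$--free fields on a bounded $\hold^1$ domain have potentials of full Sobolev regularity, up to a finite dimensional defect, if and only if $\A$ has constant rank over $\CC$. On Lipschitz domains we express the defect through the Betti numbers. We also classify, for all $1\leq p\leq\infty$, the operators that satisfy Korn's inequality modulo their kernel, and we construct $\A$--free $\lebe^\infty$--truncations for every operator of constant rank over $\R$.
\end{abstract}
\maketitle

\section{Introduction}
Many variational problems of continuum mechanics are posed on fields $w\colon\Omega\subset\R^n\to W$ that obey a linear differential constraint $\A w=0$. Their lower semi--continuity theory was developed by \textsc{Fonseca} and \textsc{M\"uller} \cite{FM} for operators of \emph{constant rank}, meaning that $\rank\A(\xi)$ is the same for all $\xi\in\R^n\setminus\{0\}$. In the classical examples, such as the curl and the divergence, the constraint can be removed by writing $w=\B u$, and $u$ can then be cut off or extended. Throughout, $n\geq2$, and an \emph{operator} is a linear, homogeneous differential operator of positive order with constant real coefficients. The operator $\A$ acts from $W$ to $X$ and has order $k$, while $\B$ acts from $V$ to $W$ and has order $l$.

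The main theorem of \textsc{Rai\c{t}\u{a}} \cite{Ra} says that $\A$ has constant rank exactly when some operator $\B$ satisfies
\begin{align}\label{eq:exact}
\ker\A(\xi)=\im\B(\xi)\qquad\text{for all }\xi\in\R^n\setminus\{0\}.
\end{align}
This is a statement about frequencies. As pointed out in \cite{Ra}, it gives potentials for periodic fields of zero mean, but does not give the implication
\begin{align}\label{eq:impl}
\A w=0\text{ in }\Omega\quad\implies\quad w=\B u\text{ in }\Omega.
\end{align}
\textsc{Arroyo-Rabasa} and \textsc{Simental} \cite{AS} lowered the order of $\B$, extended \eqref{eq:exact} to complex frequencies, and proved \eqref{eq:impl} in homogeneous spaces on $\R^n$. \textsc{H\"ark\"onen}, \textsc{Nicklasson}, and \textsc{Rai\c{t}\u{a}} \cite{HNR} related \eqref{eq:exact} to the Ehrenpreis--Malgrange--Palamodov theory, which describes smooth solutions but gives no sharp estimates up to the boundary. \textsc{Gmeineder} and \textsc{Schiffer} \cite{GS} proved a Poincar\'e lemma with such estimates in dimension two, and left higher dimensions open. They assume \emph{constant rank over $\CC$}, meaning that the rank of the symbol is the same at all $\zeta\in\CC^n\setminus\{0\}$.

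In higher dimensions, results on Lipschitz domains are known for particular classes: the de Rham complex (\textsc{Costabel} and \textsc{McIntosh} \cite{CM}), complexes derived from it (\textsc{Arnold} and \textsc{Hu} \cite{AH}), and symbols that are injective or surjective over $\CC$ (\textsc{Smith} \cite{Sm}; \textsc{Isett}, \textsc{Mao}, \textsc{Oh}, and \textsc{Tao} \cite{IMOT}). The closest classical work is that of \textsc{Sweeney} \cite{Sw}, who studied $\lebe^2$--coercivity of the Neumann problem for first order elliptic complexes by means of complex symbols.

Our main result determines when the potentials of \cite{Ra} are potentials in physical space. We write $b_j(\Omega)$ for the Betti numbers of $\Omega$ and
\begin{align*}
Z^{m,p}(\Omega)\coloneqq\{w\in\sobo^{m,p}(\Omega,W)\colon\A w=0\}.
\end{align*}

\begin{theorem}\label{thm:main}
Let $\Omega_0\subset\R^n$ be a bounded $\hold^1$ domain and $1<p_0<\infty$. An operator $\A$ has constant rank over $\CC$ if and only if there is an operator $\B$ such that $\B\sobo^{l,p_0}(\Omega_0,V)$ is a subspace of finite codimension of $Z^{0,p_0}(\Omega_0)$. The operators $\B$ with this property are then exactly those that satisfy \eqref{eq:exact}.

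In this case there are integers $h_0,\ldots,h_{n-1}\geq0$, depending only on $\A$, with the following property. For each bounded Lipschitz domain $\Omega$ there is a space $\mathscr H(\Omega)\subset\hold^\infty(\overline\Omega,W)$ such that
\begin{align}\label{eq:main}
Z^{m,p}(\Omega)=\B\sobo^{m+l,p}(\Omega,V)\oplus\mathscr H(\Omega),\qquad\dim\mathscr H(\Omega)=\sum_{j=0}^{n-1}h_jb_j(\Omega),
\end{align}
for all $m\in\Z$, all $1<p<\infty$, and all $\B$ satisfying \eqref{eq:exact}. On the first summand, $\B$ has a bounded linear right inverse. If $b_j(\Omega)=0$ for $j\geq1$, then $\mathscr H(\Omega)$ can be taken to be a space of polynomials independent of $\Omega$.
\end{theorem}

This gives the Poincar\'e lemma sought in \cite{GS} in all dimensions and on all Lipschitz domains, and shows that the hypothesis on $\A$ is necessary. No hypothesis on $\B$ at complex frequencies is needed. In particular, \eqref{eq:main} holds for the explicit potential of \cite{Ra}.

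One may ask for less, namely that $\B$ have closed range. This amounts to Korn's inequality modulo the kernel,
\begin{align}\label{eq:korn}
\inf_{\B v=0}\|u-v\|_{\sobo^{l,p}(\Omega)}\leq C\|\B u\|_{\lebe^p(\Omega)},
\end{align}
where $u,v$ range over $\sobo^{l,p}(\Omega,V)$. For $1<p<\infty$, the analogous estimate on $\R^n$ is equivalent to constant rank \cite{FM,GR}. \textsc{Arroyo-Rabasa} \cite{AR} proved \eqref{eq:korn} when $\im\B(\xi)$ does not depend on $\xi$, and raised the question whether constant rank suffices. We settle \eqref{eq:korn} for all operators and all exponents. Below, $\B^*$ is the operator with the transposed symbol.

\begin{theorem}\label{thm:korn}
Let $\B$ be an operator and $\Omega$ a bounded $\hold^1$ domain.
\begin{enumerate}
\item For $1<p<\infty$, \eqref{eq:korn} holds if and only if \eqref{eq:exact} holds for some $\A$ of constant rank over $\CC$.
\item For $1<p<\infty$, \eqref{eq:korn} holds with $u,v$ ranging over $\sobo^{l,p}_0(\Omega,V)$ if and only if $\B^*$ satisfies the condition in {\rm(a)}.
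\item For $p\in\{1,\infty\}$, \eqref{eq:korn} holds if and only if $\B u=L(D^l\Pi u)$, where $\Pi$ is a linear projection of $V$ and $L$ is an injective linear map on the symmetric $\Pi V$--valued $l$--tensors.
\end{enumerate}
All three conditions remain sufficient on bounded Lipschitz domains.
\end{theorem}

The condition in (a) can be read off the minors of $\B(\xi)$. It follows from constant rank when $n=2$, but not when $n\geq3$ (Remark~\ref{rk:test}). Part (c) extends the non--inequalities of \textsc{Ornstein} \cite{Or} and of \textsc{de Leeuw} and \textsc{Mirkil} \cite{LM} to estimates modulo the kernel; for the divergence it is well known \cite{BB}. The necessity statements of Theorems~\ref{thm:main} and \ref{thm:korn}(a) become false if $\hold^1$ is weakened to Lipschitz (Remark~\ref{rk:edge}). We do not classify the operators that are admissible on a given domain with edges.

Although the potential is rarely controlled at the endpoints, it can still be used there, one scale at a time. For this, constant rank over $\R$ is enough.

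\begin{theorem}\label{thm:trunc}
Let $\A$ have constant rank. There is $C>0$ such that, for every $\A$--free $w\in\lebe^1(\R^n,W)$ and every $\lambda>0$, there is an $\A$--free field $w_\lambda$ with
\begin{align*}
\|w_\lambda\|_{\lebe^\infty}\leq C\lambda,\qquad\|w-w_\lambda\|_{\lebe^1}+\lambda\mathscr L^n(\{w\neq w_\lambda\})\leq C\int_{\{|w|>\lambda\}}|w|\dif x.
\end{align*}
The same holds on the torus $\T_n$.
\end{theorem}

For gradients this is the truncation of \textsc{Acerbi} and \textsc{Fusco} \cite{AF} and \textsc{Zhang} \cite{Zh}. It was proved for closed forms by \textsc{Schiffer} \cite{Sc}, and for symmetric solenoidal fields in $\R^3$ by \textsc{Behn}, \textsc{Gmeineder}, and \textsc{Schiffer} \cite{BGS}, who conjectured it for complexes of constant rank over $\CC$.

In Section~\ref{sec:main} we prove Theorem~\ref{thm:main}, and in Section~\ref{sec:korn} we prove Theorem~\ref{thm:korn}. Section~\ref{sec:YM} contains the proof of Theorem~\ref{thm:trunc} and its consequences for Young measures and $\A$--quasiconvexity.

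\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We first fix notation. The spaces $V,W,X$ are finite dimensional and Euclidean, and are complexified without comment. The symbol of $\B=\sum_{|\alpha|=l}\B_\alpha\partial^\alpha$ is $\B(\zeta)=\sum\zeta^\alpha\B_\alpha$. On a Lipschitz domain, $\hold^\infty(\overline\Omega)$ and $\sobo^{m,p}(\Omega)$, $m\in\Z$, consist of restrictions from $\R^n$. For $1<p<\infty$ the latter spaces have bounded linear extension operators \cite{Ry}, and $\sobo^{-m,p'}(\Omega)$ is the dual of $\sobo_0^{m,p}(\Omega)$ if $m\geq0$.

For $\mathbb F\in\{\R,\CC\}$, we call the pair $(\B,\A)$ \emph{$\mathbb F$--exact} if $\im\B(\zeta)=\ker\A(\zeta)$ for all $\zeta\in\mathbb F^n\setminus\{0\}$. Both operators then have constant rank over $\mathbb F$, by lower semi--continuity of the rank. Conversely, every $\A$ of constant rank over $\mathbb F$ belongs to an $\mathbb F$--exact pair $(\B,\A)$; see \cite{Ra} for $\R$ and \cite[Sec.~2]{AS} for $\CC$. If this produces a potential of order zero, we compose it with a divergence.

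\begin{lemma}\label{lem:alg}
Let $(\B,\A)$ be $\R$--exact, and let $I\subset\R[\xi]$ be the ideal of those $q$ for which there are polynomial matrices $P,Q$ with
\begin{align}\label{eq:hom}
q(\xi)\id_W=\B(\xi)P(\xi)+Q(\xi)\A(\xi).
\end{align}
Then $I$ contains a non--constant homogeneous polynomial that is positive on $\R^n\setminus\{0\}$. If the pair is $\CC$--exact, then $I$ contains all monomials of large degree.
\end{lemma}
\begin{proof}
Let $r$ be the rank of $\A$ and let $\Delta\not\equiv0$ be an $r\times r$ minor of its symbol. Pad the adjugate of the corresponding submatrix with zeros to get a polynomial matrix $G\colon X\to W$. If $r=0$, put $\Delta=1$ and $G=0$. Then $\A G\A=\Delta\A$ wherever $\Delta\neq0$, hence everywhere. Define $\Delta',G'$ in the same way for $\B$.

At real $\xi\neq0$, the matrix $\Delta\id-G\A$ takes values in $\ker\A(\xi)=\im\B(\xi)$, and $\B G'$ acts on this space as multiplication by $\Delta'$. Hence
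\begin{align*}
\Delta\Delta'\id=\B G'(\Delta\id-G\A)+\Delta'G\A,
\end{align*}
so $\Delta\Delta'\in I$. If the pair is $\mathbb F$--exact, these products have no common zero in $\mathbb F^n\setminus\{0\}$. For the first claim take $|\xi|^2\sum(\Delta\Delta')^2$. The second follows from the Nullstellensatz by taking real parts.
\end{proof}

If $q$ is homogeneous of degree $d$, we always take $P,Q$ homogeneous of degrees $d-l$, $d-k$. The next lemma combines \eqref{eq:hom} with Sobolev's integral representation, as \textsc{Smith} \cite{Sm} did for injective symbols. The local operators are patched by composition, as in \cite{CM}.

\begin{lemma}\label{lem:reg}
Let $(\B,\A)$ be $\CC$--exact, $\Omega$ a bounded Lipschitz domain, $m\in\Z$, and $1<p<\infty$. There is a bounded linear map $R\colon\sobo^{m,p}(\Omega,W)\to\sobo^{m+l,p}(\Omega,V)$ such that
\begin{align*}
\A w\in\hold^\infty(\overline\Omega,X)\quad\implies\quad w-\B Rw\in\hold^\infty(\overline\Omega,W).
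\end{align*}
\end{lemma}
\begin{proof}
\emph{Step I}. Let $\Gamma$ be a closed cone with non--empty interior, and let $\vartheta\in\hold^\infty(\mathbb S^{n-1})$ have support in $\Gamma$ and integral one. Fix $M\geq k+l$ such that \eqref{eq:hom} holds for each $q=\xi^\alpha$, $|\alpha|=M$, with matrices $P_\alpha,Q_\alpha$. Taylor's formula along rays gives
\begin{align*}
\delta_0=\sum_{|\alpha|=M}\partial^\alpha K_\alpha,\qquad K_\alpha(x)\coloneqq\frac{M}{\alpha!}\frac{x^\alpha}{|x|^n}\vartheta\Big(\frac x{|x|}\Big).
\end{align*}
Put $S\coloneqq\sum P_\alpha(\partial)K_\alpha$ and $T\coloneqq\sum Q_\alpha(\partial)K_\alpha$. For compactly supported distributions $g$ we obtain
\begin{align}\label{eq:cone}
g=\B(S\star g)+T\star\A g.
\end{align}
Both kernels are supported in $\Gamma$. They are smooth away from $0$, so convolution with them does not enlarge singular supports. The distribution $D^lS$ is homogeneous of degree $-n$, so its Fourier transform is homogeneous of degree $0$ and smooth away from $0$. By Mikhlin's theorem, $g\mapsto S\star g$ maps compactly supported elements of $\sobo^{m,p}$ continuously to $\sobo^{m+l,p}_{\mathrm{loc}}$.

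\emph{Step II}. Cover $\overline\Omega$ by open sets $O_i\Subset U_i$, $i=1,\ldots,N$, such that $\Omega\cap U_i=G_i\cap U_i$ for a rotated open Lipschitz epigraph $G_i$. Choose cones with $G_i-\Gamma_i\subset G_i$, and let $S_i,T_i$ be the corresponding kernels. If $g$ vanishes in $G_i$, then so do $S_i\star g$ and $T_i\star g$. Take $\chi_i\in\hold_c^\infty(U_i)$ equal to $1$ on $O_i$, and define in $\Omega$
\begin{align*}
R_iw\coloneqq\chi_i\,S_i\star(\chi_i\tilde w),\qquad\Phi_iw\coloneqq w-\B R_iw,
\end{align*}
where $\tilde w$ extends $w$ to $\R^n$. By the support property, $R_iw$ does not depend on the extension. Clearly $\A\Phi_iw=\A w$.

Say that $w$ is \emph{smooth at} $x\in\overline\Omega$ if, near $x$, it agrees in $\Omega$ with a smooth map on $\R^n$. In that case $\tilde w$ can be chosen smooth near $x$, so $\Phi_iw$ is smooth at $x$ too.

Now let $\A w\in\hold^\infty(\overline\Omega)$ and $x\in O_i\cap\overline\Omega$. By \eqref{eq:cone}, $\Phi_iw=T_i\star\A(\chi_i\tilde w)$ in $O_i\cap\Omega$. We can make $\A(\chi_i\tilde w)$ smooth near $x$ by adding a compactly supported distribution that vanishes in $G_i$, and this does not change the convolution in $G_i$. So $\Phi_iw$ is smooth at $x$.

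It follows that $\Phi_N\cdots\Phi_1w$ is smooth at every point of $\overline\Omega$, and hence lies in $\hold^\infty(\overline\Omega)$. It equals $w-\B Rw$ for $R\coloneqq\sum_iR_i\Phi_{i-1}\cdots\Phi_1$.
\end{proof}

We next count the smooth fields that have no potential. Let $\A$ have constant rank over $\CC$. Put $V_{-1}=X$, $V_0=W$, $\B_0=\A$, and choose inductively operators $\B_j$ from $V_j$ to $V_{j-1}$ such that each pair $(\B_{j+1},\B_j)$ is $\CC$--exact. For a module $\mathscr M$ over $\R[\partial_1,\ldots,\partial_n]$, consider the complex
\begin{align*}
\mathsf K(\mathscr M)\colon\qquad\cdots\xrightarrow{\ \B_2\ }V_1\otimes\mathscr M\xrightarrow{\ \B_1\ }W\otimes\mathscr M\xrightarrow{\ \A\ }X\otimes\mathscr M\longrightarrow0,
\end{align*}
with $V_j\otimes\mathscr M$ in degree $-j$. Let $\mathscr P=\R[y_1,\ldots,y_n]$ be the module of polynomials, and set
\begin{align*}
h_j\coloneqq\dim H^{-j}\mathsf K(\mathscr P)\qquad\text{for }j\geq0.
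\end{align*}
The proof below uses the jet resolution of \textsc{Spencer} \cite{Sp}. For complexes derived from the de Rham complex, formulas of this kind appear in \cite{AH}.

\begin{lemma}\label{lem:betti}
The numbers $h_j$ are finite. If $\Omega$ is a bounded Lipschitz domain and $\mathscr C\coloneqq\hold^\infty(\overline\Omega)$, then $\dim H^0\mathsf K(\mathscr C)=\sum_{j<n}h_jb_j(\Omega)$. If $b_j(\Omega)=0$ for $j\geq1$, then restriction to $\Omega$ induces an isomorphism $H^0\mathsf K(\mathscr P)\to H^0\mathsf K(\mathscr C)$.
\end{lemma}
\begin{proof}
Under the pairing $(q,f)\mapsto q(\partial)f(0)$, the complex $\mathsf K(\mathscr P)$ is the graded dual of the complex of modules $V_j\otimes\R[\xi]$ with the transposed symbols as maps. At each place $j\geq0$, the homology of the latter complex is finitely generated. By Lemma~\ref{lem:alg} it is annihilated by all monomials of large degree. Hence $h_j<\infty$. In particular, $\mathsf K(\mathscr P)$ is exact at $V_j$ on homogeneous polynomials of large degree.

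Let $\Lambda^i\coloneqq\Lambda^i\R^n$. On the spaces $\mathscr J^i\coloneqq\Lambda^i\otimes\mathscr C[[y]]$ of formal power series in $y$, define
\begin{align*}
\nabla\coloneqq\sum_{a=1}^n\mathrm dx_a\wedge(\partial_{x_a}-\partial_{y_a}).
\end{align*}
We let $\R[\partial]$ act by derivatives in $y$, so that $(\mathscr J^\bullet,\nabla)$ is a complex of modules. The linear automorphism $f\mapsto\sum_\alpha y^\alpha\partial_x^\alpha f/\alpha!$ transforms $-\sum\mathrm dx_a\wedge\partial_{y_a}$ into $\nabla$. By the Poincar\'e lemma for formal power series,
\begin{align*}
0\to\mathscr C\to\mathscr J^0\to\cdots\to\mathscr J^n\to0
\end{align*}
is therefore an exact sequence of modules, the first map being the Taylor expansion. Thus $\mathsf K(\mathscr C)$ has the same cohomology as the total complex of $\mathsf K(\mathscr J^\bullet)$.

Let $\mathscr J_0^i\coloneqq\Lambda^i\otimes\mathscr C[y]$ be the subcomplex of polynomials in $y$. By the first paragraph, each $\mathsf K(\mathscr J^i/\mathscr J_0^i)$ is exact in degrees $\leq0$. Since $0\leq i\leq n$, the total complex of $\mathsf K(\mathscr J^\bullet/\mathscr J_0^\bullet)$ is exact in degrees $\leq0$ as well. So we can compute $H^0$ from $\mathsf K(\mathscr J_0^\bullet)$.

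On $\mathscr J_0^\bullet$, the substitution $f(x,y)\mapsto f(x,x+y)$ is a module automorphism that transforms the exterior derivative $\mathrm d_x$ into $\nabla$. Hence $\mathsf K(\mathscr J_0^\bullet)$ is isomorphic to the tensor product over $\R$ of $(\Lambda^\bullet\otimes\mathscr C,\mathrm d)$ and $\mathsf K(\mathscr P)$. The K\"unneth formula gives
\begin{align*}
H^0\mathsf K(\mathscr C)\cong\bigoplus_{j=0}^nH^j(\Lambda^\bullet\otimes\mathscr C,\mathrm d)\otimes H^{-j}\mathsf K(\mathscr P).
\end{align*}
The set $\overline\Omega$ is locally star--shaped, so the smooth forms on it are a fine resolution of the constant sheaf. It is also homotopy equivalent to $\Omega$. The first factor thus has dimension $b_j(\Omega)$, and $b_n(\Omega)=0$. Finally, a polynomial $w$ has Taylor expansion $w(x+y)$, so the isomorphism sends its class to $1\otimes[w]$. This proves the last claim.
\end{proof}

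\begin{proof}[Proof of Theorem~\ref{thm:main} (sufficiency)]
Let $\A$ have constant rank over $\CC$, and let $\mathscr H(\Omega)$ be a complement of $\B_1\hold^\infty(\overline\Omega,V_1)$ among the $\A$--free fields in $\hold^\infty(\overline\Omega,W)$. Lemma~\ref{lem:betti} gives its dimension and the assertion about polynomials.

We first treat $\B=\B_1$. By Lemma~\ref{lem:reg}, $w-\B_1Rw$ is smooth and $\A$--free for every $w\in Z\coloneqq Z^{m,p}(\Omega)$. So the two summands in \eqref{eq:main} span $Z$. If $\B_1u\in\mathscr H(\Omega)$, then Lemma~\ref{lem:reg} for the pair $(\B_2,\B_1)$ lets us make $u$ smooth without changing $\B_1u$. Hence $\B_1u=0$, and the sum is direct.

The map $\id-\B_1R$ sends $Z$ into $\sobo^{m+1,p}(\Omega)$, so it is compact on $Z$ by the closed graph theorem and Rellich's theorem. Thus $\B_1R$ is Fredholm on $Z$, and $\B_1$ has a bounded linear right inverse on a closed subspace of finite codimension. We extend this inverse linearly to the whole range of $\B_1$.

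Now let $\B,\B'$ be any two operators satisfying \eqref{eq:exact}, of orders $l,l'$. Extend $u'\in\sobo^{m+l',p}(\Omega)$, linearly and boundedly, to a periodic map with a large period cell. Define $u$ by applying the multiplier $\imag^{l'-l}\B^\dagger(\xi)\B'(\xi)$ to the Fourier modes $\e^{\imag\xi\cdot x}$, $\xi\neq0$, of $u'$. Here $\B^\dagger(\xi)$ is the Moore--Penrose inverse, which is smooth and $(-l)$--homogeneous by constant rank. Then $\B u=\B'u'$, and $\|u\|_{\sobo^{m+l,p}}\leq C\|u'\|_{\sobo^{m+l',p}}$ by Mikhlin's theorem. By symmetry the two ranges coincide, and the right inverse passes from $\B_1$ to $\B$.
\end{proof}

Necessity will be deduced from \eqref{eq:korn}, which we use in the following form: for each $u$ there is $v$ with $\B v=\B u$ and $\|v\|_{\sobo^{l,p}}\leq C\|\B u\|_{\lebe^p}$. We refer to the variant in Theorem~\ref{thm:korn}(b) as the \emph{Dirichlet version}. We begin in the interior; compare \cite{GR} for part (b) below. Fix a real $\rho\in\hold_c^\infty(\Omega)$ with $\int\rho^2=1$.

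\begin{lemma}\label{lem:wave}
Let $1\leq p\leq\infty$.
\begin{enumerate}
\item Let $v_N$ be bounded in $\sobo^{l,p}(\Omega,V)$ and let $\mu_N=t_N(\xi+o(1))\in\R^n$, where $\xi\neq0$ and $|t_N|\to\infty$. Then there is a vector $b$ such that, along a subsequence,
\begin{align*}
\int\rho\,\e^{-\imag\mu_N\cdot x}\partial^\alpha v_N\dif x\to\xi^\alpha b\qquad\text{for all }|\alpha|=l.
\end{align*}
\item Either version of \eqref{eq:korn} implies that $\B$ has constant rank.
\end{enumerate}
\end{lemma}
\begin{proof}
The integrals are bounded, so they have limits $c_\alpha$ along a subsequence. Test the identity $\partial^\beta(\partial^\alpha v_N)=\partial^\alpha(\partial^\beta v_N)$, $|\beta|=l$, against $t_N^{-l}\rho\,\e^{-\imag\mu_N\cdot x}$. In the limit, $\xi^\beta c_\alpha=\xi^\alpha c_\beta$, which gives (a).

For (b), let $|\xi|=1$ and $u_N\coloneqq(\imag N)^{-l}\rho\,\e^{\imag N\xi\cdot x}a$, so that $\B u_N=\rho\,\e^{\imag N\xi\cdot x}\B(\xi)a+O(1/N)$. Apply (a) to the maps $v_N$ given by \eqref{eq:korn}. We get $b$ with $\B(\xi)b=\B(\xi)a$ and $|b|\leq C|\B(\xi)a|$. So the non--zero singular values of $\B(\xi)$ are bounded below on the sphere, and their number is constant.
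\end{proof}

At the boundary we reduce to ordinary differential operators. In orthonormal coordinates $x=(x',t)$, write $D_t=-\imag\,\mathrm d/\mathrm dt$ and $\B_\eta\coloneqq\B(\eta,D_t)$ for $\eta\in\R^{n-1}$.

\begin{lemma}\label{lem:ode}
Let \eqref{eq:korn} hold on a bounded $\hold^1$ domain, with $1<p<\infty$. Then, in any orthonormal coordinates,
\begin{align}\label{eq:ode}
\dist_{\sobo^{l,p}(\R_+)}(f,\ker\B_\eta)\leq C(\eta)\|\B_\eta f\|_{\lebe^p(\R_+)}\qquad\text{for }f\in\sobo^{l,p}(\R_+,V),
\end{align}
with $C(\eta)$ locally bounded on $\R^{n-1}\setminus\{0\}$. The Dirichlet version implies the same for $\B_\eta$ acting on $\sobo_0^{l,p}(\R_+,V)$.
\end{lemma}
\begin{proof}
Translate $\Omega$ so that $t$ attains its minimum over $\overline\Omega$ at the origin. The sets $\varepsilon^{-1}\Omega$ lie in $\R^n_+=\{t>0\}$, and contain any given compact subset of it when $\varepsilon$ is small. For $u\in\hold_c^\infty(\R^n,V)$, apply \eqref{eq:korn} to $u(\cdot/\varepsilon)$ and rescale. This gives $v_\varepsilon$ on $\varepsilon^{-1}\Omega$ with $\B v_\varepsilon=\B u$ and $\|D^lv_\varepsilon\|_{\lebe^p}\leq C\|\B u\|_{\lebe^p(\R^n_+)}$. Extend $D^lv_\varepsilon$ by zero and take a weak limit $F=(F_\alpha)_{|\alpha|=l}$. It obeys the same bound, and
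\begin{align}\label{eq:F}
\partial^\beta F_\alpha=\partial^\alpha F_\beta,\qquad\sum\B_\alpha F_\alpha=\B u\qquad\text{in }\R^n_+.
\end{align}

By density, it suffices to prove \eqref{eq:ode} for $f\in\hold_c^\infty(\R,V)$. Take a real $\phi\in\hold_c^\infty(\R^{n-1})$ with $\int\phi^2=1$. Let $F^N$ correspond to $u=\imag^{-l}\phi(x'/N)\e^{\imag\eta\cdot x'}f(t)$, and put
\begin{align*}
G^N(t)\coloneqq N^{1-n}\int_{\R^{n-1}}F^N(x',t)\,\phi(x'/N)\,\e^{-\imag\eta\cdot x'}\dif x'.
\end{align*}
By H\"older's inequality,
\begin{align*}
\|G^N\|_{\lebe^p}\leq CN^{(1-n)/p}\|F^N\|_{\lebe^p}\leq C\|\B_\eta f\|_{\lebe^p(\R_+)}+o(1).
\end{align*}
Let $G$ be a weak limit of $G^N$, and average \eqref{eq:F} in the same way. Terms in which a derivative falls on $\phi(x'/N)$ carry a factor $1/N$, and tend to zero as distributions in $t$. Hence
\begin{align*}
(\eta,D_t)^\beta G_\alpha=(\eta,D_t)^\alpha G_\beta,\qquad\sum\B_\alpha G_\alpha=\B_\eta f\qquad\text{in }\R_+.
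\end{align*}
Choose $j$ with $|\eta_j|$ maximal, let $\partial^\beta=\partial_j^l$, and set $g\coloneqq\eta_j^{-l}G_\beta$. Then $G_\alpha=(\eta,D_t)^\alpha g$ for all $\alpha$. Thus $\B_\eta g=\B_\eta f$ and $\|g\|_{\sobo^{l,p}}\leq C(\eta)\|\B_\eta f\|_{\lebe^p}$, which is \eqref{eq:ode}.

In the Dirichlet version we take $u\in\hold_c^\infty(\R^n_+)$ and $f\in\hold_c^\infty(\R_+)$. Then \eqref{eq:F} holds in all of $\R^n$, and $F=0$ for $t<0$. So $g\in\sobo^{l,p}(\R)$ vanishes for $t<0$, as required.
\end{proof}

We now attach a polynomial $r$--vector to an operator $\B$ of constant rank $r\geq1$. Choose $r$ columns of $\B(\xi)$ whose exterior product is not identically zero, and divide this product by the greatest common divisor of its components. The result is a homogeneous polynomial $\omega$ with values in $\Lambda^rW$ and coprime components. Any other product of $r$ columns is a rational multiple of $\omega$, hence a polynomial multiple.

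Consequently, wherever $\rank\B(\zeta)=r$, the $r$--vector $\omega(\zeta)$ is non--zero and represents the plane $\im\B(\zeta)$. By continuity, $\omega(\zeta)$ is decomposable and $\omega(\zeta)\wedge\B(\zeta)a=0$ for all $\zeta\in\CC^n$ and all $a$. If $\omega$ has no zero in $\CC^n\setminus\{0\}$, then
\begin{align}\label{eq:ann}
\A'(\zeta)w\coloneqq\zeta\otimes(\omega(\zeta)\wedge w)
\end{align}
defines an operator of constant rank over $\CC$, and $(\B,\A')$ is $\R$--exact. For $r=0$ this holds with $\omega\coloneqq1$.

\begin{lemma}\label{lem:omega}
Let $\B$ have constant rank and let $1<p<\infty$. Suppose that \eqref{eq:ode} holds, with $C(\eta)$ locally bounded, in all orthonormal coordinates. Then $\omega$ has no zero in $\CC^n\setminus\{0\}$. The same is true if the spaces $\sobo^{l,p}$, $\lebe^p$ in \eqref{eq:ode} are replaced by $\lebe^p$, $\sobo^{-l,p}$.
\end{lemma}
\begin{proof}
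Suppose that $\omega(\zeta_0)=0$ with $\zeta_0\neq0$. Then $\zeta_0$ is not a complex multiple of a real vector. Taking the $t$--axis along $\operatorname{Im}\zeta_0$, we have $\zeta_0=(\eta_0,\tau_0)$ with $\eta_0\in\R^{n-1}\setminus\{0\}$ and $\operatorname{Im}\tau_0>0$. Since $\omega(\eta_0,\tau)\neq0$ for real $\tau$, we can write
\begin{align*}
\omega(\eta_0,\tau)=(\tau-\tau_0)^\nu\sigma(\tau),\qquad\nu\geq1,\quad\sigma(\tau_0)\neq0,
\end{align*}
with $\sigma$ a polynomial. Note that $\sigma(D_t)\wedge\B_{\eta_0}g=0$ for every distribution $g$.

\emph{Step I}. Let $\zeta_j=(\eta_j,\tau_j)\to\zeta_0$ in $\Sigma\coloneqq\R^{n-1}\times\CC$, with $\rank\B(\zeta_j)=r$. Suppose that $s_j=\B(\zeta_j)a_j\to s$. The functions
\begin{align*}
\B_{\eta_j}(\e^{\imag\tau_jt}a_j)=\e^{\imag\tau_jt}s_j
\end{align*}
converge in $\lebe^p(\R_+)$. By either hypothesis, they equal $\B_{\eta_j}g_j$ with $g_j$ bounded in $\lebe^p(\R_+)$. A weak limit $g$ solves $\B_{\eta_0}g=\e^{\imag\tau_0t}s$. Applying $\sigma(D_t)\wedge$ gives $\sigma(\tau_0)\wedge s=0$.

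So the $r$--vector $\sigma(\tau_0)$ annihilates every limit of the $r$--planes $\im\B(\zeta_j)$. This means that every limit point of $\omega(\zeta_j)/|\omega(\zeta_j)|$ is proportional to $\sigma(\tau_0)$. Number the components so that $\sigma_1(\tau_0)\neq0$. Points of rank $r$ are dense in $\Sigma$, so we conclude that
\begin{align}\label{eq:dom}
|\omega|\leq C|\omega_1|\qquad\text{in a neighbourhood of $\zeta_0$ in }\Sigma.
\end{align}

\emph{Step II}. The polynomial $\omega_1(\eta_0,\cdot)$ vanishes at $\tau_0$, but not identically. By Rouch\'e's theorem, $\omega_1(\eta,\cdot)$ has a zero near $\tau_0$ for every real $\eta$ near $\eta_0$. By \eqref{eq:dom}, all components of $\omega$ vanish there. On the other hand, these components are coprime in $\R(\eta)[\tau]$ by Gauss's lemma. Hence
\begin{align*}
\sum_ic_i(\eta,\tau)\,\omega_i(\eta,\tau)=c(\eta)
\end{align*}
for some polynomials $c_i$ and $c\not\equiv0$. Then $c$ vanishes on an open subset of $\R^{n-1}$, a contradiction.
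\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (necessity)]
Suppose that $\B\sobo^{l,p_0}(\Omega_0,V)$ has finite codimension in $Z\coloneqq Z^{0,p_0}(\Omega_0)$. Being the range of a bounded operator, it is then closed, so \eqref{eq:korn} holds. By Lemmas~\ref{lem:wave}--\ref{lem:omega}, the operator $\A'$ in \eqref{eq:ann} has constant rank over $\CC$, and $(\B,\A')$ is $\R$--exact. It remains to show that $\ker\A'(\zeta)=\ker\A(\zeta)$ for all $\zeta\in\CC^n\setminus\{0\}$.

Take a $\CC$--exact pair $(\B',\A')$. Since $\A\B=0$, we have $\A(\xi)\B'(\xi)=0$ for real $\xi$, and hence for complex $\xi$. This gives $\ker\A'(\zeta)\subset\ker\A(\zeta)$.

Suppose that $\A(\zeta)s=0\neq\A'(\zeta)s$ for some $\zeta\neq0$. The fields $\e^{j\zeta\cdot x}s$, $j=1,2,\ldots$, lie in the complexification of $Z$, and their images under $\A'$ are linearly independent. But $\A'$ vanishes on the range of $\B$, so $\A'Z$ is finite dimensional. This contradiction completes the proof.
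\end{proof}

\begin{remark}\label{rk:edge}
The domain $\Omega_0$ cannot be allowed to be merely Lipschitz. On $\R^3=\CC_z\times\R_t$, with values in $\CC=\R^2$, let
\begin{align*}
\B u=(\partial_{\bar z}u,\partial_tu),\qquad\A(f,g)=\partial_tf-\partial_{\bar z}g.
\end{align*}
The rank of $\A$ drops at $(1,\imag,0)$. The components of $\omega$ span the same space as $\xi_1^2+\xi_2^2$, $\xi_1\xi_3$, $\xi_2\xi_3$, $\xi_3^2$, so $\omega$ vanishes there too. Nevertheless,
\begin{align*}
Z^{0,2}(\Omega)=\B\sobo^{1,2}(\Omega)\qquad\text{for }\Omega=\{|\log|z||+|t|<1\}.
\end{align*}

To see this, write $z=\e^{y+\imag\theta}$, so that $2\bar z\partial_{\bar z}=\partial_y+\imag\partial_\theta$, and let $Q=\{|y|+|t|<1\}$. Expand $(2\bar zf,g)=\sum_{j\in\Z}z^jF_j(y,t)$. The equation $\A(f,g)=0$ says that each $F_j$ is curl--free in $Q$, so $F_j=Dv_j$. In the variables $y\pm t$, the measure $\e^{2jy}\dif y\dif t$ on $Q$ is a multiple of the product of two copies of $\e^{ja}\dif a$ on $(-1,1)$. The Neumann spectral gap of each factor, and hence of the product, is $(j^2+\pi^2)/4$. After subtracting a constant from $v_j$, we therefore have
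\begin{align*}
(j^2+\pi^2)\int_Q\e^{2jy}|v_j|^2\leq4\int_Q\e^{2jy}|F_j|^2.
\end{align*}
Thus $u=\sum z^jv_j$ lies in $\sobo^{1,2}(\Omega)$ and solves $\B u=(f,g)$.
\end{remark}

\section{Korn's inequality modulo the kernel}\label{sec:korn}
For $1<p<\infty$, Theorem~\ref{thm:korn} follows from the results above.

\begin{proof}[Proof of Theorem~\ref{thm:korn}{\rm(a),(b)}]
If the condition in (a) holds, then $\B$ has closed range by \eqref{eq:main}, which gives \eqref{eq:korn}. The converse follows from Lemmas~\ref{lem:wave}--\ref{lem:omega} and \eqref{eq:ann}.

For (b), we use that a bounded operator between Banach spaces has closed range if and only if its adjoint does, and that the best constants in the two distance inequalities agree \cite[Thm.~IV.5.13]{Ka}. If $\B^*$ satisfies the condition in (a), then \eqref{eq:main} with $m=-l$ shows that $\B^*\colon\lebe^{p'}(\Omega)\to\sobo^{-l,p'}(\Omega)$ has closed range. Hence so does $\B\colon\sobo_0^{l,p}(\Omega)\to\lebe^p(\Omega)$.

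Conversely, assume the Dirichlet version. Then $\B^*$ has constant rank by Lemma~\ref{lem:wave}. By Lemma~\ref{lem:ode} and duality, the operators $(\B^*)_\eta\colon\lebe^{p'}(\R_+)\to\sobo^{-l,p'}(\R_+)$ satisfy the distance inequality locally uniformly in $\eta\neq0$. We conclude by the second part of Lemma~\ref{lem:omega}, applied to $\B^*$.
\end{proof}

\begin{remark}\label{rk:test}
The proof shows that the condition in (a) holds if and only if $\B$ has constant rank and $\omega$ has no zero in $\CC^n\setminus\{0\}$. Coprime binary forms have no common zero other than the origin, so for $n=2$ constant rank suffices. For $n\geq3$, the elliptic operator
\begin{align*}
\B u=(\partial_1^2u+\partial_2^2u,\ \partial_3^2u,\ldots,\partial_n^2u)
\end{align*}
has $\omega(1,\imag,0,\ldots,0)=0$, so it violates \eqref{eq:korn} on every bounded $\hold^1$ domain.

In \cite{AR}, the inequality is stated for all $u\in\lebe^p$ with $\B u\in\lebe^p$. The criterion for that form is the same, because \eqref{eq:main} with $m=0$ and $m=-l$ shows that every such $\B u$ lies in $\B\sobo^{l,p}(\Omega,V)$.
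\end{remark}

At the endpoints we pass from \eqref{eq:korn} to an inequality for martingales, using widely separated frequencies as in the work of \textsc{Bourgain} \cite{Bo}. For $p=1$ we then follow the approach of \textsc{Kirchheim} and \textsc{Kristensen} to Ornstein's theorem. We need the following special case of \cite[Thm.~1.1]{KK}: a separately convex, positively $1$--homogeneous function $f\colon\R^s\to\R$ has a linear minorant.

\begin{proof}[Proof of Theorem~\ref{thm:korn}{\rm(c)}]
Sufficiency is Poincar\'e's inequality for $\Pi u$. Assume now \eqref{eq:korn} with $p\in\{1,\infty\}$. Choose a basis $c_1,\ldots,c_s$ of the homogeneous polynomials of degree $l$, and points $\xi^1,\ldots,\xi^s\in\R^n$, such that $c_i(\xi^j)=\delta_{ij}$. Then
\begin{align}\label{eq:interp}
\B=\sum_{i=1}^s\B(\xi^i)\,c_i(\partial).
\end{align}
We claim that the sum of the spaces $\im\B(\xi^i)$ is direct. If not, there are vectors $e_i=\B(\xi^i)a_i$ with $\sum e_i=0$ and, say, $e_1\neq0$.

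Consider maps $Y\colon(\R/2\pi\Z)^J\to\R^s$, with $J$ arbitrary, of the form
\begin{align*}
Y(\theta)=\sum_{j=1}^Jd_j(\theta_1,\ldots,\theta_j)\,\mathbf e_{i(j)}.
\end{align*}
Here $\mathbf e_1,\ldots,\mathbf e_s$ is the standard basis, the indices $i(j)$ are arbitrary, and each $d_j$ is bounded, measurable, and of mean zero in $\theta_j$. We call such maps \emph{axial martingales}, and integrate them with respect to normalized measure.

\emph{Step I}. We show that, with a constant independent of $Y$,
\begin{align}\label{eq:mart}
\|Y_1\|_{\lebe^p}\leq C_0\|w\|_{\lebe^p},\qquad\text{where }w\coloneqq\sum_iY_ie_i.
\end{align}
By taking Fej\'er means, we may assume that the $d_j$ are trigonometric polynomials. For $\kappa\in\Z^J\setminus\{0\}$ with last non--zero entry $\kappa_j$, put $i_\kappa\coloneqq i(j)$, $d_\kappa\coloneqq\hat d_j(\kappa)$, and $t_\kappa^N\coloneqq\kappa_jN^j$. Define $\theta^N(x)\coloneqq(N^j\xi^{i(j)}\cdot x)_{j\leq J}$. The wave $\e^{\imag\kappa\cdot\theta^N(x)}$ has frequency $t_\kappa^N(\xi^{i_\kappa}+O(1/N))$. In particular, for continuous $g$, the functions $g\circ\theta^N$ converge weakly--$*$ to the mean of $g$. The maps
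\begin{align*}
u_N\coloneqq\rho\sum_{\kappa\neq0}(\imag t_\kappa^N)^{-l}d_\kappa\,\e^{\imag\kappa\cdot\theta^N}a_{i_\kappa}
\end{align*}
satisfy $\B u_N=\rho\,w\circ\theta^N+O(1/N)$ uniformly. So \eqref{eq:korn} gives $v_N$ with $\B v_N=\B u_N$ and $\limsup\|v_N\|_{\sobo^{l,p}}\leq C\|w\|_{\lebe^p}$.

Apply Lemma~\ref{lem:wave}(a) to every $\kappa\neq0$, along a diagonal subsequence. The resulting vectors $b_\kappa$ satisfy $\B(\xi^{i_\kappa})b_\kappa=\hat w(\kappa)=d_\kappa e_{i_\kappa}$. Therefore
\begin{align*}
\int\rho\,\e^{-\imag\kappa\cdot\theta^N}\B(\xi^1)c_1(\partial)v_N\dif x\to c_1(\xi^{i_\kappa})\B(\xi^1)b_\kappa=\hat Y_1(\kappa)\,e_1.
\end{align*}
For every trigonometric polynomial $h$ of mean zero, it follows that
\begin{align*}
|e_1|\,\Big|\int hY_1\dif\theta\Big|=\lim_{N}\Big|\int\rho\,(h\circ\theta^N)\,\B(\xi^1)c_1(\partial)v_N\dif x\Big|\leq C\|h\|_{\lebe^{p'}}\|w\|_{\lebe^p}.
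\end{align*}
Since $Y_1$ has mean zero, this proves \eqref{eq:mart}.

\emph{Step II}. Let $p=\infty$. Let $J$ be a multiple of $s$, let $i(j)\equiv j\pmod s$, and put $r_j\coloneqq\operatorname{sgn}\sin\theta_j$. Take $d_j=r_j$ where $r_1=\cdots=r_{j-1}=1$, and $d_j=0$ elsewhere. Each completed cycle of $s$ positive steps contributes $\sum e_i=0$ to $w$, so $|w|\leq\sum|e_i|$. But $Y_1=J/s$ on a set of positive measure. This contradicts \eqref{eq:mart} for large $J$.

\emph{Step III}. Let $p=1$. For $y\in\R^s$ put
\begin{align*}
g(y)\coloneqq C_0\Big|\sum y_ie_i\Big|-|y_1|,\qquad f(y)\coloneqq\inf_Y\int g(y+Y)\dif\theta\leq g(y),
\end{align*}
the infimum being over all axial martingales. By \eqref{eq:mart}, $f(0)=0$. Since $g$ is Lipschitz and positively $1$--homogeneous, $f$ is finite and has the same two properties.

Given axial martingales $Y^\pm$, we form another as follows. First take a step $\pm t\mathbf e_i$ with equal probabilities. Then, in new variables, run $Y^+$ on the event $+$, and afterwards $Y^-$ on the event $-$. This shows that $2f(y)\leq f(y+t\mathbf e_i)+f(y-t\mathbf e_i)$, so $f$ is separately convex. Hence $g$ has a linear minorant. This is impossible, because $g=-1$ at both points $\pm(1,\ldots,1)$. The claim is proved.

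\emph{Step IV}. Choose $\xi$ with $c_i(\xi)\neq0$ for all $i$. By the claim and \eqref{eq:interp}, $\ker\B(\xi)=\bigcap_i\ker\B(\xi^i)$. Since $\B$ has constant rank by Lemma~\ref{lem:wave}(b), all the spaces $\ker\B(\xi^i)$ coincide. Let $\Pi$ be the orthogonal projection onto their orthogonal complement. Then \eqref{eq:interp} exhibits $\B u$ as an injective linear function of $(c_i(\partial)\Pi u)_{i\leq s}$, that is, of $D^l\Pi u$.
\end{proof}

\section{$\A$--free truncation and Young measures}\label{sec:YM}
As in \cite{AF,Zh}, we modify $w$ on the set where its maximal function is large, by a construction of Whitney type. The constraint is preserved because differences of suitable mollifications of $w$ have potentials that depend locally on $w$.

\begin{proof}[Proof of Theorem~\ref{thm:trunc}]
\emph{Step I}. Take $\B$ as in \eqref{eq:exact}. By Lemma~\ref{lem:alg}, \eqref{eq:hom} holds for an elliptic homogeneous polynomial $q$ of degree $d\geq1$. Let $G$ be a fundamental solution of $q(\partial)$, multiplied by a cut--off function that is supported in the unit ball and equals $1$ near $0$. Then $q(\partial)G=\delta_0-\phi$, where $\phi$ is smooth, supported in the unit ball, and of integral one. For $j\in\Z$ put
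\begin{align*}
\phi_j\coloneqq2^{jn}\phi(2^j\,\cdot\,),\qquad G_j\coloneqq2^{j(n-d)}G(2^j\,\cdot\,),\qquad\psi_j\coloneqq G_j-G_{j+1}.
\end{align*}
We have $q(\partial)\psi_j=\phi_{j+1}-\phi_j$, so $\psi_j=2^{j(n-d)}\psi_0(2^j\,\cdot\,)$ is smooth by elliptic regularity. Set $u_j\coloneqq P(\partial)(\psi_j\star w)$. From \eqref{eq:hom} and $\A w=0$ we get
\begin{align}\label{eq:scale}
\phi_{j+1}\star w-\phi_j\star w=\B u_j,\qquad|D^au_j(x)|\leq C2^{j(a-l)}\fint_{B(x,2^{-j})}|w|\quad\text{for }a\leq l.
\end{align}

\emph{Step II}. Let $\mathcal M$ be the Hardy--Littlewood maximal operator, and let $U$ be the open set $\{\mathcal Mw>2\lambda\}$. By the weak type estimate,
\begin{align}\label{eq:weak}
\lambda\mathscr L^n(U)+\int_U|w|\dif x\leq C\int_{\{|w|>\lambda\}}|w|\dif x.
\end{align}
It therefore suffices to find an $\A$--free field $w_\lambda$, bounded by $C\lambda$, that equals $w$ almost everywhere outside $U$.

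The function $\varrho\coloneqq\dist(\,\cdot\,,\R^n\setminus U)$ is bounded. By mollifying the indicator functions of its superlevel sets, we find smooth $\chi_j$ with $\chi_j=0$ on $\{\varrho\leq2^{-j}\}$, $\chi_j=1$ on $\{\varrho\geq2^{1-j}\}$, and $|D^a\chi_j|\leq C2^{ja}$ for $a\leq l$. If $\varrho(x)\leq2^{3-j}$, then $B(x,2^{-j})$ lies in a ball of radius $9\cdot2^{-j}$ centred outside $U$. So \eqref{eq:scale} and the Leibniz rule give
\begin{align}\label{eq:good}
|\phi_j\star w(x)|+|\B(\chi_ju_j)(x)|\leq C\lambda\qquad\text{if }\varrho(x)\leq2^{3-j}.
\end{align}
Define
\begin{align*}
w^J\coloneqq\phi_J\star w-\sum_{j<J}\B(\chi_ju_j).
\end{align*}
The sum is finite, since $\chi_j=0$ for very negative $j$. Hence $w^J$ is smooth and $\A$--free.

If $\varrho(x)<2^{1-J}$, all the $\chi_j$ in the sum vanish near $x$, and $w^J(x)=\phi_J\star w(x)$. Otherwise $2^{-i}\leq\varrho(x)<2^{1-i}$ for some $i<J$. Near $x$ we then have $\chi_j=0$ for $j<i$ and $\chi_j=1$ for $j\geq i+2$. The sum telescopes by \eqref{eq:scale}, leaving
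\begin{align*}
w^J(x)=\phi_{i'}\star w(x)-\sum_{i\leq j<i'}\B(\chi_ju_j)(x),\qquad i'\coloneqq\min\{J,i+2\}.
\end{align*}
In both cases $|w^J(x)|\leq C\lambda$ by \eqref{eq:good}.

As $J\to\infty$, the sequence $w^J(x)$ is eventually constant for $x\in U$, and tends to $w(x)$ at Lebesgue points outside $U$. Its limit $w_\lambda$ is $\A$--free by dominated convergence, and has the required properties.

On $\T_n$ we regard $w$ as a periodic field, and \eqref{eq:weak} holds on a period cell. If $U=\R^n$, we take $w_\lambda=0$. Otherwise the construction above applies and preserves periodicity.
\end{proof}

In \cite[Sec.~4]{Ra}, $\A$--free Young measures are generated by $p$--uniformly integrable sequences of potentials, for $1<p<\infty$. On the torus we can now treat the endpoints. Recall that the $\A$--quasiconvex envelope $Q_\A f(z)$ is the infimum of $\int_{\T_n}f(w)\dif x$ over smooth $\A$--free fields $w$ of mean $z$.

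\begin{corollary}
Let $\A,\B$ satisfy \eqref{eq:exact}, and let $K\subset W$ be non--empty and compact.
\begin{enumerate}
\item Suppose that $\A$--free fields $w_j\in\lebe^1(\T_n,W)$ of mean $z$ generate a Young measure $\bm\nu$, and that $\dist(w_j,K)\to0$ in $\lebe^1$. Then $\bm\nu$ is generated by a sequence $z+\B u_j$, with $u_j\in\hold^\infty(\T_n,V)$, that is bounded in $\lebe^\infty$.
\item The hull $\{Q_\A\dist^p(\,\cdot\,,K)=0\}$ does not depend on $p\in[1,\infty)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Fix $\lambda>2\max_K|\cdot|$. On $\{|w_j|>\lambda\}$ we have $|w_j|\leq2\dist(w_j,K)$. So the truncations given by Theorem~\ref{thm:trunc} are uniformly bounded, and their $\lebe^1$--distance to $w_j$ tends to zero. We mollify them, and add constants tending to zero to restore the mean $z$, keeping both properties. The resulting fields generate $\bm\nu$. They have the form $z+\B u_j$, because smooth periodic $\A$--free fields of mean zero have smooth periodic potentials \cite[Sec.~3]{Ra}. This proves (a).

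The sequence just constructed satisfies $\dist(z+\B u_j,K)\to0$ in $\lebe^p$ for every $p<\infty$. Hence the hull for $p=1$ is contained in all the others. The reverse inclusions follow from H\"older's inequality.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} E.~Acerbi and N.~Fusco, \emph{An approximation lemma for $W^{1,p}$ functions}, in: Material Instabilities in Continuum Mechanics, Oxford Univ. Press, 1988, 1--5.
\bibitem{AH} D.~N.~Arnold and K.~Hu, \emph{Complexes from complexes}, Found. Comput. Math. 21 (2021), 1739--1774.
\bibitem{AR} A.~Arroyo-Rabasa, \emph{New projection and Korn estimates for a class of constant-rank operators on domains}, arXiv:2109.14602.
\bibitem{AS} A.~Arroyo-Rabasa and J.~Simental, \emph{An elementary approach to the homological properties of constant-rank operators}, arXiv:2107.05098.
\bibitem{BGS} L.~Behn, F.~Gmeineder, and S.~Schiffer, \emph{On symmetric div-quasiconvex hulls and divsym-free $L^\infty$-truncations}, arXiv:2108.05757.
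\bibitem{Bo} J.~Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. 21 (1983), 163--168.
\bibitem{BB} J.~Bourgain and H.~Brezis, \emph{On the equation $\operatorname{div}Y=f$ and application to control of phases}, J. Amer. Math. Soc. 16 (2003), 393--426.
\bibitem{CM} M.~Costabel and A.~McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. 265 (2010), 297--320.
\bibitem{FM} I.~Fonseca and S.~M\"uller, \emph{$\mathcal A$-quasiconvexity, lower semicontinuity, and Young measures}, SIAM J. Math. Anal. 30 (1999), 1355--1390.
\bibitem{GS} F.~Gmeineder and S.~Schiffer, \emph{Natural annihilators and operators of constant rank over $\mathbb C$}, arXiv:2203.10355.
\bibitem{GR} A.~Guerra and B.~Rai\c{t}\u{a}, \emph{On the necessity of the constant rank condition for $L^p$ estimates}, arXiv:2007.00484.
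\bibitem{HNR} M.~H\"ark\"onen, L.~Nicklasson, and B.~Rai\c{t}\u{a}, \emph{Syzygies, constant rank, and beyond}, arXiv:2112.12663.
\bibitem{IMOT} P.~Isett, Y.~Mao, S.-J.~Oh, and Z.~Tao, \emph{Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory}, arXiv:2509.04617.
\bibitem{Ka} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{KK} B.~Kirchheim and J.~Kristensen, \emph{On rank one convex functions that are homogeneous of degree one}, Arch. Ration. Mech. Anal. 221 (2016), 527--558.
\bibitem{LM} K.~de Leeuw and H.~Mirkil, \emph{A priori estimates for differential operators in $L_\infty$ norm}, Illinois J. Math. 8 (1964), 112--124.
\bibitem{Or} D.~Ornstein, \emph{A non-inequality for differential operators in the $L_1$ norm}, Arch. Ration. Mech. Anal. 11 (1962), 40--49.
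\bibitem{Ra} B.~Rai\c{t}\u{a}, \emph{Potentials for $\mathcal A$-quasiconvexity}, Calc. Var. Partial Differential Equations 58 (2019), no.~105.
\bibitem{Ry} V.~S.~Rychkov, \emph{On restrictions and extensions of the Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains}, J. London Math. Soc. 60 (1999), 237--257.
\bibitem{Sc} S.~Schiffer, \emph{$L^\infty$-truncation of closed differential forms}, arXiv:2102.07568.
\bibitem{Sm} K.~T.~Smith, \emph{Formulas to represent functions by their derivatives}, Math. Ann. 188 (1970), 53--77.
\bibitem{Sp} D.~C.~Spencer, \emph{Overdetermined systems of linear partial differential equations}, Bull. Amer. Math. Soc. 75 (1969), 179--239.
\bibitem{Sw} W.~J.~Sweeney, \emph{Coerciveness in the Neumann problem}, J. Differential Geom. 6 (1972), 375--393.
\bibitem{Zh} K.~Zhang, \emph{A construction of quasiconvex functions with linear growth at infinity}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 19 (1992), 313--326.
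\end{thebibliography}
\end{document}
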